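\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[More small limit cycles than coefficients]
{More small limit cycles than coefficients:\\ the local cyclicity of planar
polynomial and Filippov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local version of Hilbert's sixteenth problem asks for the maximal number
$M(n)$ of limit cycles that bifurcate from an elementary center or focus
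within the planar polynomial vector fields of degree $n$. This number was
conjectured to equal the number of essential parameters, $n^2+3n-7$, a value
later raised by one. We prove that $M(n)\geq \frac75n^2-4n^{3/2}$ for
$n\geq100$. Thus the conjecture fails in its leading term, and a single
elementary singular point can produce more limit cycles than the vector field
has coefficients. For Filippov systems of degree $n$ with a straight switching
line we obtain $\frac94n^2-6n^{3/2}$ small crossing limit cycles, which for
large $n$ again exceeds the number of coefficients.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest ways of producing limit cycles in a planar polynomial vector
field is to perturb a singular point with non-real eigenvalues. Let $M(n)$ be
the largest number of limit cycles that can be born from such a point within
the vector fields of degree at most $n$. Finding $M(n)$ is known as the local
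cyclicity problem, or the local Hilbert's sixteenth problem.

Bautin \cite{B} proved that $M(2)=3$. For cubic systems, \.Zo\l\k{a}dek
\cite{Z} found eleven small limit cycles (see also \cite{C05}), and twelve were
found in \cite{YT,GGT}. Computer-assisted bounds in other low degrees are given
in \cite{LT,GT1,GGT}. For arbitrary $n$, Otrokov \cite{O} obtained
$n^2/2+\CO(n)$ small cycles, and the work of Movasati \cite{M} on logarithmic
foliations gives $n^2+\CO(n)$ in the holomorphic setting. The usual method is
to count independent Lyapunov constants or Melnikov functions. It spends one
parameter on each cycle, and so it cannot go beyond the number $n^2+3n+2$ of
coefficients of the vector field.

Gin\'e \cite{G} conjectured that the count of essential parameters gives the
true value, $M(n)=n^2+3n-7$. The twelve cycles of cubic systems exceed this by
one, which led to the amended value $n^2+3n-6$ for $n\geq3$ (see
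\cite{GGT,GT1}).

Our aim is to show that no formula of the form $n^2+o(n^2)$ can hold. We prove
that
\[
\liminf_{n\to\infty}\frac{M(n)}{n^2}\geq\frac75,
\]
and that the bound is already achieved by perturbing the linear center. The
proof applies equally to piecewise polynomial Filippov systems, where it gives
the constant $9/4$, while the count of coefficients gives $2$. For earlier
bounds in that class we refer to \cite{GT2} (local, in low degree) and to
\cite{AN} (global).

For the total number of limit cycles in the plane, superquadratic power bounds
were recently found by Liu, Qin and Sun \cite{LQS} and by Lundberg \cite{L},
who reached the order $n^4$. They do not bound $M(n)$, because shrinking a nest
by a homothety makes the nonlinear coefficients blow up relative to the linear
ones.

Our method resembles a device used by Novaes, Teixeira and Zeli \cite{NTZ} to
unfold a connection to a two-fold singularity. Their displacement function is
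$\beta+\ell x^2-k(x-\alpha)^2+\cdots$. They treat $y=x-\alpha$ as an
independent variable, so that the cycles become the intersections of two plane
curves, each moved by its own parameter. We construct a family in which the
leading term of the displacement function splits in the same manner, into a
curve $\Psi(r,s)=0$ and a graph $s=S(r)$. The first curve has many branches and
the second oscillates many times. Hence the number of intersections contains
the \emph{product} of two parameter counts, where the usual method gives their
sum.

Several other ingredients have precedents. Perturbations of circular centers
with variable angular speed were studied by Gasull, Prohens and Torregrosa
\cite{GPT}. Letting that speed oscillate with the radius, so that the same
zeros are used repeatedly, is an idea of Lundberg \cite[Example 2]{L}. We
perturb a center of composition type \cite{AL}, and Lemma \ref{lem:moments} is
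a variant of known results on the moment problem for Abel equations
\cite{BFY,C00}. The creation of zeros by successively smaller terms of
alternating sign goes back to Bautin. All the statements we need are proved
below.

The plan is the following. Section \ref{sec:basic} fixes the definitions and
Section \ref{sec:main} states Theorems \ref{thA} and \ref{thB}. In Section
\ref{sec:prel} we construct the displacement function and count its zeros. The
two theorems are deduced in Sections \ref{sec:A} and \ref{sec:B}. Section
\ref{sec:ex} treats the degree $54$, and Section \ref{sec:end} lists some
questions that remain open.

\section{Basic notions on local cyclicity}\label{sec:basic}

Let $\CP_n$ be the space of real planar polynomial vector fields of degree at
most $n$. Its dimension is $(n+1)(n+2)$. A pair $Z=(X^+,X^-)\in\CP_n\times\CP_n$
defines the Filippov system \cite{F}
\[
Z(x,y)=\begin{cases}X^+(x,y)&\text{if }y>0,\\ X^-(x,y)&\text{if }y<0.\end{cases}
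\]
A \emph{crossing cycle} of $Z$ is a closed trajectory that meets the line
$y=0$, and does so only at points where the second components of $X^+$ and
$X^-$ have positive product. It is a \emph{limit cycle} if it is isolated among
closed trajectories, and it is \emph{hyperbolic} if the derivative of its
return map is different from $1$.

We identify $X\in\CP_n$ with $(X,X)$. To treat the smooth and the nonsmooth
cases together, we write
\[
\Omega_n^1=\CP_n,\qquad \Omega_n^2=\CP_n\times\CP_n,
\]
and we use an index $\nu\in\{1,2\}$. When $\nu=2$, limit cycles are always
understood to be crossing ones.

\subsection{Cyclicity}
Let $Z_0\in\Omega_n^\nu$. We say that \emph{at least $N$ limit cycles bifurcate
from the origin of $Z_0$ in $\Omega_n^\nu$} if, for every neighborhood $D$ of
the origin, there are elements of $\Omega_n^\nu$ arbitrarily close to $Z_0$
with at least $N$ limit cycles contained in $D$. The supremum of such $N$ is
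the \emph{cyclicity} of the origin.

The number $M(n)$ is the supremum of the cyclicity in $\Omega^1_n$ over all
$X_0\in\CP_n$ for which the origin is a singular point with non-real
eigenvalues. We denote by $M_c(n)$ the supremum of the cyclicity in
$\Omega_n^2$ over all pairs of such vector fields that turn in the same sense.

We shall use the linear center and the radial field,
\[
R=(-y,x),\qquad E=(x,y).
\]
For scalar functions $V_1,V_2$, the vector field $V_1R+V_2E$ reads
$\dot\theta=V_1$, $\dot r=rV_2$ in polar coordinates.

\subsection{Trigonometric polynomials}
For $l\geq0$, let $\CT_l$ be the space of real trigonometric polynomials $T$ of
degree at most $l$ such that $T(\theta+\pi)=(-1)^lT(\theta)$. For $l<0$ put
$\CT_l=\{0\}$. If $l\geq0$, then $\dim\CT_l=l+1$, and the functions
$r^lT(\theta)$ with $T\in\CT_l$ are exactly the homogeneous polynomials of
degree $l$ in $(x,y)$. We have $\CT_l\subset\CT_{l+2}$ and
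$\CT_k\CT_l\subset\CT_{k+l}$. The degree of a product of nonzero trigonometric
polynomials is the sum of their degrees.

Let $\CT_l^2=\CT_l\times\CT_l$, and let $\CT_l^1$ be its diagonal. A pair
$T=(T^+,T^-)$ is regarded as the function equal to $T^+$ on $(0,\pi)$ and to
$T^-$ on $(-\pi,0)$. The same convention applies to pairs of polynomials in
$(x,y)$.

\section{Main results}\label{sec:main}

\subsection{Polynomial vector fields}
The first result disproves the conjectured values of $M(n)$ in every
sufficiently large degree.

\begin{mtheorem}\label{thA}
Let $n\geq100$. At least $\frac75n^2-4n^{3/2}$ hyperbolic limit cycles
bifurcate from the origin of the linear center $R$ in $\CP_n$. Consequently,
\[
M(n)\geq\frac75\,n^2-4n^{3/2},
\]
and $M(n)>n^2+3n+2=\dim\CP_n$ for every $n\geq120$.
\end{mtheorem}

The proof is given in Section \ref{sec:A}. The threshold $120$ is not optimal:
in Section \ref{sec:ex} we show that $M(54)>\dim\CP_{54}$.

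\subsection{Filippov systems}
The second result shows that the same phenomenon occurs for two zones, although
the number of coefficients is now twice as large.

\begin{mtheorem}\label{thB}
Let $n\geq100$. At least $\frac94n^2-6n^{3/2}$ hyperbolic crossing limit cycles
bifurcate from the origin of $(R,R)$ in $\CP_n\times\CP_n$. Consequently,
\[
M_c(n)\geq\frac94\,n^2-6n^{3/2},
\]
and $M_c(n)>\dim(\CP_n\times\CP_n)$ for every $n\geq625$.
\end{mtheorem}

The proof is given in Section \ref{sec:B}.

\section{Preliminary results}\label{sec:prel}

In Subsection \ref{ss:disp} we introduce the perturbations and express their
displacement functions through certain spaces $\CE_l$ of functions of one
variable. The dimension of these spaces is estimated in Subsection
\ref{ss:dim}, and the zeros are counted in Subsection \ref{ss:zeros}.

We fix $\nu\in\{1,2\}$ and odd integers $p,q\geq3$, and we assume that
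\begin{equation}\label{eq:data}
d=pq,\qquad n\geq d+3,\qquad b=\Big\lfloor\frac{n-1-d}{2}\Big\rfloor\geq1.
\end{equation}

\subsection{Displacement function}\label{ss:disp}

We first choose the angular profile of the unperturbed system.

\begin{lemma}\label{lem:w}
There exists $w\in\CT_q$ of degree $q$ such that $w(0)=w(\pi)=0$ and $w$ has
exactly $2q$ critical points on the circle. They are nondegenerate and their
critical values are pairwise distinct. These values are positive at the local
maxima and negative at the local minima.
\end{lemma}

\begin{proof}
Consider $\cos q\theta+\sigma\cos(\theta-\pi/(4q))$ with $\sigma>0$ small. It
belongs to $\CT_q$ because $q$ is odd. The $2q$ nondegenerate critical points
$j\pi/q$ of $\cos q\theta$ persist. There are no others, since the derivative
has degree $q$. The critical values are
\[
(-1)^j+\sigma\cos\Big(\frac{j\pi}{q}-\frac{\pi}{4q}\Big)+\CO(\sigma^2),
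\qquad 0\leq j<2q.
\]
The cosines are pairwise distinct, because $(i+j)\pi/q$ is never congruent to
$\pi/(2q)$ modulo $2\pi$. So the critical values have the required properties.
Finally, translate $\theta$ so that the function vanishes at $0$. Then it also
vanishes at $\pi$.
\end{proof}

With this $w$, define
\[
F(t)=t+t^p,\qquad v(\theta)=F(w(\theta))\in\CT_d.
\]
Observe that $F'>0$ on $\R$. Moreover, $F$ and $F'$ are coprime, because the
complex roots of $F$ are simple.

Given $\rho>0$, choose $0<r_1<\dots<r_b<\rho$ and put
\begin{equation}\label{eq:S}
S(r)=\eta\,r^d\prod_{i=1}^b(r_i^2-r^2),
\end{equation}
where $\eta>0$ is so small that $|S(r)v(\theta)|\leq1/2$ for $|r|\leq2\rho$.
The product $Sv$ is a polynomial in $(x,y)$ of degree $d+2b\leq n-1$.

Let $U=(U^+,U^-)$ and $W=(W^+,W^-)$ be pairs of polynomials in $(x,y)$ of
degree at most $n-1$, with equal entries if $\nu=1$. We study the family
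$Z_\mu=(X_\mu^+,X_\mu^-)\in\Omega_n^\nu$ given by
\begin{equation}\label{eq:family}
X_\mu^\pm=\big(1-Sv+\mu W^\pm\big)R+\mu^2\big(r^qw'(\theta)+\mu U^\pm\big)E.
\end{equation}
For small $\mu$ we have $\dot\theta>0$ in $0<r\leq2\rho$, and the trajectories
there are the solutions of
\begin{equation}\label{eq:polar}
\frac{dr}{d\theta}=\mu^2\,r\,\frac{r^qw'+\mu U}{1-Sv+\mu W}.
\end{equation}
Let $\varrho(\theta;r,\mu)$ be the solution with $\varrho(0;r,\mu)=r$. As in
\cite{NTZ}, we compare the forward transition through $y>0$ with the backward
transition through $y<0$. Thus the \emph{displacement function} is
\[
f_\mu(r)=\varrho(\pi;r,\mu)-\varrho(-\pi;r,\mu),\qquad 0\leq r\leq\rho.
\]
For small $\mu$, distinct simple positive zeros of $f_\mu$ give distinct
hyperbolic limit cycles of $Z_\mu$ in the disc $r<2\rho$.

\begin{proposition}\label{prop:disp}
In the $C^1$ norm on $[0,\rho]$ we have $f_\mu(r)=\mu^3r\CM(r)+\CO(\mu^4)$,
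where
\begin{equation}\label{eq:M}
\CM(r)=\int_{-\pi}^{\pi}
\Big(\frac{U}{1-S(r)v}-\frac{r^qw'\,W}{(1-S(r)v)^2}\Big)d\theta.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eq:polar} is analytic on each half of the circle. Hence
$f_\mu(r)$ is analytic in $(r,\mu)$ near $[0,\rho]\times\{0\}$, and
$\varrho(\theta;r,\mu)=r+\CO(\mu^2)$. It follows that
\[
f_\mu(r)=\mu^2r\int_{-\pi}^{\pi}\frac{r^qw'+\mu U}{1-S(r)v+\mu W}\,d\theta
+\CO(\mu^4),
\]
where $r$ is kept fixed in the integral. For $\mu=0$ the integrand is
$r^qw'/(1-S(r)F(w))$. This is the derivative of a function of $w$, so its
integral vanishes. The derivative of the integral at $\mu=0$ is \eqref{eq:M}.
The estimate holds in $C^1$ by joint analyticity.
\end{proof}

For $U_l\in\CT_l^\nu$, $W_l\in\CT_{l-q}^\nu$ and $|s|<1/\max|v|$, define
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi[U_l,W_l](s)&=\int_{-\pi}^{\pi}
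\Big(\frac{U_l}{1-sv}-\frac{w'W_l}{(1-sv)^2}\Big)d\theta\\
&=\sum_{j\geq0}s^j\int_{-\pi}^{\pi}\big(U_l-(j+1)w'W_l\big)v^j\,d\theta.
\end{aligned}
\end{equation}
Let $\CE_l$ be the vector space of all these functions. It does not depend on
$S$. If we take $U=\sum r^lU_l$ and $W=\sum r^{l-q}W_l$, with
$0\leq l\leq n-1$, then
\begin{equation}\label{eq:split}
\CM(r)=\Psi(r,S(r)),\qquad \Psi(r,s)=\sum_{l=0}^{n-1}r^l\,\Phi_l(s),
\end{equation}
and each $\Phi_l\in\CE_l$ can be prescribed freely. The zeros of $\CM$
therefore correspond to the solutions of
\[
\Psi(r,s)=0,\qquad s-S(r)=0.
\]
The first curve is controlled by $(U,W)$, and the second by
$\eta,r_1,\dots,r_b$.

\subsection{A moment problem}\label{ss:dim}

To bound $\dim\CE_l$ from below we need to know when all the Taylor
coefficients in \eqref{eq:Phi} vanish.

\begin{lemma}\label{lem:moments}
Let $C^+,C^-$ be real trigonometric polynomials and put $B^\pm=C^\pm/F'(w)$.
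Let $A$ be the function equal to $(B^+)'$ on $(0,\pi)$ and to $(B^-)'$ on
$(-\pi,0)$. If
\[
\int_{-\pi}^{\pi}A\,v^j\,d\theta=0\qquad\text{for all }j\geq0,
\]
then $C^\pm=P^\pm(w)$ for some real polynomials $P^\pm$.
\end{lemma}

\begin{proof}
By the Weierstrass theorem, $\int A\,\psi(v)\,d\theta=0$ for every continuous
$\psi$. By dominated convergence, the same holds when $\psi$ is the indicator
function of an open half-line. Since $v=F(w)$ and $F$ is increasing, we get
\begin{equation}\label{eq:levels}
\int_{\{w>t\}}A\,d\theta=\int_{\{w<t\}}A\,d\theta=0\qquad\text{for all }t\in\R.
\end{equation}

By Lemma \ref{lem:w}, the set $\{w>0\}$ consists of $q$ open arcs. Each of them
contains exactly one critical point and lies in $(0,\pi)$ or in $(-\pi,0)$.
Label them $I_1,\dots,I_q$ so that their maximal values satisfy
$c_1>\dots>c_q$, and put $c_{q+1}=0$. For $0<t<c_j$, let $D_j(t)$ be the
integral of $A$ over the arc $I_j\cap\{w>t\}$. It is the difference of the
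values of $B^+$, or of $B^-$, at the two ends of that arc. In particular $D_j$
is analytic on $(0,c_j)$. For $c_{j+1}<t<c_j$, identity \eqref{eq:levels} reads
\[
D_1(t)+\dots+D_j(t)=0.
\]
By induction on $j$ and analyticity, every $D_j$ vanishes on $(0,c_j)$. The
same argument applies to the arcs of $\{w<0\}$.

The function $w$ has $2q$ zeros on the circle, all simple. They extend to
analytic germs $\theta_0(t),\dots,\theta_{2q-1}(t)$ at $t=0$ with
$w(\theta_i(t))=t$. Since $w(\theta+\pi)=-w(\theta)$, we may number them so that
\[
0=\theta_0(0)<\theta_1(0)<\dots<\theta_q(0)=\pi.
\]
For $1\leq i\leq q$, the previous paragraph gives
$B^+(\theta_{i-1}(t))=B^+(\theta_i(t))$ for small $t$ of one sign, and hence as
germs. Multiplying by $F'(t)$, we see that the $q+1$ germs $C^+(\theta_i(t))$,
$0\leq i\leq q$, coincide.

Now regard $w$ and $C^+$ as Laurent polynomials in $z=e^{\mathrm{i}\theta}$. The
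germs $z_i(t)=e^{\mathrm{i}\theta_i(t)}$ are the $2q$ roots of the polynomial
$z^q(w(z)-t)$. The monodromy group of the branched covering
$w:\C\setminus\{0\}\to\C$ permutes them transitively, because the complement of
a finite set in $\C\setminus\{0\}$ is connected. Analytic continuation
preserves the equivalence relation $C^+(z_i)\equiv C^+(z_j)$. Therefore all its
classes have the same size. One class has at least $q+1$ of the $2q$ elements,
so it is the only class. Thus
\[
C^+(z_0(t))=\frac1{2q}\sum_{i=0}^{2q-1}C^+(z_i(t)).
\]

The leading and constant coefficients of $z^q(w(z)-t)$ are nonzero and do not
depend on $t$. By Newton's identities, $\sum_iz_i(t)^j$ is a polynomial in $t$
for every $j\in\mathbb Z$. Hence the right-hand side above is a polynomial
$P^+(t)$. It is real because it takes real values for small real $t$. So
$C^+=P^+(w)$ near $\theta=0$, and then everywhere. The proof for $C^-$ uses
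$[-\pi,0]$ in place of $[0,\pi]$.
\end{proof}

Define
\begin{equation}\label{eq:e}
e(l)=l+\min\{l+1,d\}-q-\frac12-\frac{l+d}{2q}.
\end{equation}

\begin{lemma}\label{lem:dim}
For every $l\geq0$ we have $\dim\CE_l\geq\nu\,e(l)$.
\end{lemma}

\begin{proof}
Let $L\subset\CT^\nu_l\times\CT^\nu_{l-q}$ be the subspace of those $(U_l,W_l)$
for which the trigonometric polynomials $U_l^\pm-w'W_l^\pm$ have zero constant
term. These are at most $\nu$ linear conditions, so
\begin{equation}\label{eq:dimL}
\dim L\geq\nu\big((l+1)+(l-q+1)-1\big)=\nu(2l-q+1).
\end{equation}
For $(U_l,W_l)\in L$, let $T^\pm\in\CT_l$ be the primitive of
$U_l^\pm-w'W_l^\pm$ with zero constant term, and put
\[
C^\pm=F'(w)\,T^\pm+F(w)\,W_l^\pm\in\CT_{l+d-q}.
\]
In the notation of Lemma \ref{lem:moments}, $B^\pm=T^\pm+vW_l^\pm/F'(w)$. We
integrate the second summand by parts on each half of the circle. There are no
boundary terms, because $v(0)=v(\pm\pi)=0$. Since $v'=F'(w)w'$, we obtain
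\[
\int_{-\pi}^{\pi}Av^j\,d\theta
=\int_{-\pi}^{\pi}(U_l-w'W_l)v^j\,d\theta
-j\int_{-\pi}^{\pi}w'W_l\,v^j\,d\theta.
\]
This is the coefficient of $s^j$ in \eqref{eq:Phi}.

Let $L_0$ be the kernel of the linear map $\Phi:L\to\CE_l$. By Lemma
\ref{lem:moments}, on $L_0$ we have $C^\pm=P^\pm(w)$. This defines a linear map
\[
\Lambda:L_0\ni(U_l,W_l)\longmapsto(P^+,P^-),
\]
with $P^+=P^-$ if $\nu=1$. We bound its rank and its nullity.

Since $C^\pm\in\CT_{l+d-q}$ and $d-q$ is even, we have
$\deg P^\pm\leq(l+d-q)/q$ and $P^\pm(-t)=(-1)^lP^\pm(t)$. Hence
\begin{equation}\label{eq:rank}
\operatorname{rank}\Lambda\leq\nu\Big(\frac{l+d-q}{2q}+1\Big)
=\nu\Big(\frac{l+d}{2q}+\frac12\Big).
\end{equation}

Suppose now that $C^\pm=0$. Then $W_l^\pm$ determines $T^\pm$, and therefore
also $U_l^\pm$. Choose real polynomials $G_1,G_2$ with $G_1F+G_2F'=1$. From
$F(w)W_l^\pm=-F'(w)T^\pm$ we get
\[
W_l^\pm=F'(w)\big(G_2(w)W_l^\pm-G_1(w)T^\pm\big).
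\]
The factor $F'(w)$ belongs to $\CT_{d-q}$ and has degree exactly $d-q$.
Comparing degrees and parities, we find $W_l^\pm\in F'(w)\CT_{l-d}$. Thus
\begin{equation}\label{eq:null}
\dim\ker\Lambda\leq\nu\max\{l+1-d,0\}.
\end{equation}
Finally,
$\dim\CE_l\geq\dim L-\operatorname{rank}\Lambda-\dim\ker\Lambda$, and
\eqref{eq:dimL}--\eqref{eq:null} give the claim.
\end{proof}

The term $\min\{l+1,d\}$ in \eqref{eq:e} is the contribution of the angular
perturbation $W$. It is this term that takes the final count beyond $n^2$ in
the smooth case.

\subsection{Zeros of the displacement function}\label{ss:zeros}

Let $K_l$ be the set of orders of vanishing at $s=0$ of the nonzero elements of
$\CE_l$. Gaussian elimination on the Taylor series shows that
$|K_l|=\dim\CE_l$. We shall use only the $d$ values $n-d\leq l\leq n-1$, and we
put
\[
K=\bigcup_{l=n-d}^{n-1}K_l,\qquad \kappa=|K|.
\]

\begin{lemma}\label{lem:kappa}
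We have $\kappa\geq e(n-1)+e(n-2)$.
\end{lemma}

\begin{proof}
If $\nu=1$, the substitution $\theta\mapsto\theta+\pi$ in \eqref{eq:Phi} changes
$v$ into $-v$. It shows that $\Phi(-s)=(-1)^l\Phi(s)$ for $\Phi\in\CE_l$. Hence
$K_{n-1}$ and $K_{n-2}$ are disjoint, and $\kappa\geq|K_{n-1}|+|K_{n-2}|$. If
$\nu=2$, we use $\kappa\geq(|K_{n-1}|+|K_{n-2}|)/2$. In both cases Lemma
\ref{lem:dim} completes the proof.
\end{proof}

The next lemma is the step in which one parameter creates many zeros. Every new
term that we add to $\CM$ creates a zero near $r=0$. If the term also lowers
the order in $s$, it creates another zero near each of $r_1,\dots,r_b$.

\begin{lemma}\label{lem:signs}
There is a function $\CM$ of the form \eqref{eq:split} that changes sign at
least
\[
(b-1)(\kappa-1)+\sum_{l=n-d}^{n-1}|K_l|-2
\]
times in $(0,\rho)$.
\end{lemma}

\begin{proof}
Consider the pairs $(k,l)$ with $n-d\leq l\leq n-1$ and $k\in K_l$. Those with
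the same $k$ form a \emph{block}, so there are $\kappa$ blocks. Delete one pair
from each block of even size. All $\kappa$ blocks now have odd size, and the
number $m$ of remaining pairs satisfies
\begin{equation}\label{eq:m}
m\geq\sum_{l=n-d}^{n-1}|K_l|-\kappa.
\end{equation}
List them as $(k_1,l_1),\dots,(k_m,l_m)$ in decreasing lexicographic order. Any
two values of $l$ differ by less than $d$, so the sequence $l_j+dk_j$ is
strictly decreasing.

Choose $\phi_j\in\CE_{l_j}$ with $\phi_j(s)=s^{k_j}(1+\CO(s))$, and put
$g_j(r)=r^{l_j}\phi_j(S(r))$. By \eqref{eq:S},
\begin{equation}\label{eq:limits}
\lim_{r\to0^+}\frac{g_j(r)}{r^{l_j+dk_j}}\in(0,\infty),\qquad
\lim_{r\to r_i}\frac{g_j(r)}{S(r)^{k_j}}=r_i^{l_j}>0\quad(1\leq i\leq b).
\end{equation}
Put $r_0=0$. The zeros $r_1,\dots,r_b$ of $S$ are simple, and $S(r)>0$ for small
$r>0$. So there are pairwise disjoint open intervals
$J_0,\dots,J_b\subset(0,\rho)$ such that $r_i$ is an endpoint of $J_i$ and
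$S>0$ on $J_i$.

Let $t(j)$ be the number of distinct values among $k_1,\dots,k_j$. We choose
positive numbers $a_1,\dots,a_m$, one after the other, so that the partial sums
\[
\CM_j=\sum_{h=1}^j(-1)^{h-1}a_hg_h
\]
have the following properties.
\begin{itemize}
\item[$(a)$] The quotient $(-1)^{j-1}\CM_j(r)/r^{l_j+dk_j}$ has a finite
positive limit as $r\to0^+$.
\item[$(b)$] For $1\leq i\leq b$, the quotient
$(-1)^{t(j)-1}\CM_j(r)/S(r)^{k_j}$ has a finite positive limit as $r\to r_i$.
\item[$(c)$] There are $j$ marked points in $J_0$, and $t(j)$ marked points in
each $J_i$ with $i\geq1$. In every one of these intervals, the signs of $\CM_j$
at the marked points, read towards the endpoint $r_i$, are $+,-,+,\dots$
\end{itemize}

For $j=1$ take $a_1=1$ and use \eqref{eq:limits}. Assume that the properties
hold for some $j<m$. Take $a_{j+1}>0$ so small that $\CM_{j+1}$ and $\CM_j$ have
the same sign at all the points marked so far. At $r=0$ the function $g_{j+1}$
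vanishes to lower order than $\CM_j$. So $(a)$ holds for $j+1$, and we can mark
a new point of $J_0$, closer to $0$ than the previous ones, at which
$\CM_{j+1}$ has the sign $(-1)^j$. At $r_1,\dots,r_b$ there are two cases.

If $k_{j+1}=k_j$, then $t(j+1)=t(j)$, and the limits in $(b)$ change by
$\pm a_{j+1}r_i^{l_{j+1}}$. We require $a_{j+1}$ to be small enough for them to
remain positive. No new point is needed in $J_1,\dots,J_b$.

If $k_{j+1}<k_j$, then $t(j+1)=t(j)+1$. The first $j$ pairs form $t(j)$
complete blocks of odd size, so $j\equiv t(j)\pmod 2$. The new term dominates
$\CM_j$ near $r_i$, and its coefficient has the sign
$(-1)^j=(-1)^{t(j+1)-1}$. This gives $(b)$. Since $S>0$ on $J_i$, we can mark
in each $J_i$ a new point, closer to $r_i$ than the previous ones, at which
$\CM_{j+1}$ has that sign.

This completes the induction. The function $\CM=\CM_m$ has the form
\eqref{eq:split}, and by $(c)$ it changes sign at least $(m-1)+b(\kappa-1)$
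times. Now apply \eqref{eq:m}.
\end{proof}

\begin{proposition}\label{prop:count}
Under the assumptions \eqref{eq:data}, at least
\[
N_\nu=(b-1)\big(e(n-1)+e(n-2)-1\big)+\nu\sum_{l=n-d}^{n-1}e(l)-2
\]
hyperbolic limit cycles bifurcate from the origin of $(R,R)$ in $\Omega_n^\nu$.
\end{proposition}

\begin{proof}
Let $\rho>0$ be arbitrary, and let $\mathcal V$ be an open neighborhood of
$(R,R)$ in $\Omega_n^\nu$. In \eqref{eq:S}, take $\eta$ so small that
$(1-Sv)R\in\mathcal V$. By Lemmas \ref{lem:dim}, \ref{lem:kappa} and
\ref{lem:signs}, there are $U$ and $W$ for which $\CM$ changes sign at least
$N_\nu$ times in $(0,\rho)$.

To make the zeros simple we add a constant, as in \cite{L}. Replacing $U$ by
$U+c(1-Sv)$ keeps the degree at most $n-1$ and, by \eqref{eq:M}, changes $\CM$
into $\CM+2\pi c$. The analytic function $\CM$ has finitely many critical
values on $[0,\rho]$. Hence, for small $c\neq0$, the sign changes persist and
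all the zeros are simple.

With $U$ and $W$ now fixed, let $\mu\neq0$ be small. Then
$Z_\mu\in\mathcal V$ by \eqref{eq:family}. By Proposition \ref{prop:disp},
$f_\mu$ has at least $N_\nu$ simple zeros in $(0,\rho)$. They give as many
hyperbolic limit cycles in the disc $r<2\rho$.
\end{proof}

It remains to choose $p$ and $q$. Define
\[
Q_\nu(d)=n^2-d^2+\nu\Big(3nd-\frac{3d^2+n^2}{2}\Big).
\]

\begin{corollary}\label{cor:asym}
Let $n\geq100$ and $3/5\leq\lambda\leq3/4$. There are odd integers $p,q\geq3$
such that \eqref{eq:data} holds, $|d-\lambda n|\leq1.1\sqrt n$, $d\leq0.86\,n$,
and
\[
N_\nu\geq Q_\nu(d)-2.3\,\big(n+(\nu-1)d\big)\sqrt n-8n.
\]
\end{corollary}

\begin{proof}
Choose an odd $q$ with $|q-\sqrt n|\leq1$, and an odd $p$ with
$|p-\lambda n/q|\leq1$. Then $0.9\sqrt n\leq q\leq1.1\sqrt n$ and $p,q\geq3$.
Moreover $|d-\lambda n|\leq q\leq0.11\,n$, so $d\leq0.86\,n$ and $n-d\geq14$.
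Put
\[
\gamma=q+\frac32+\frac{n+d}{2q}
\leq\Big(1.1+0.15+\frac{1.86}{1.8}\Big)\sqrt n\leq2.3\sqrt n.
\]
By \eqref{eq:e}, $e(a-1)\geq a+\min\{a,d\}-\gamma$ for $1\leq a\leq n$. Since
$b-1\geq(n-d-4)/2>0$ and $n+d-\gamma-1>0$, the first term of $N_\nu$ is at
least
\[
(n-d-4)(n+d-\gamma-1)\geq n^2-d^2-(n-d)(\gamma+1)-4(n+d).
\]
For the second term we use
\[
\sum_{a=n-d+1}^{n}a\geq nd-\frac{d^2}{2},\qquad
\sum_{a=n-d+1}^{n}\min\{a,d\}\geq d^2-\frac{(2d-n)^2}{2}.
\]
The last inequality holds because the positive values of $d-a$, if there are
any, are $1,\dots,2d-n-1$. Therefore
\[
\sum_{l=n-d}^{n-1}e(l)\geq3nd-\frac{3d^2+n^2}{2}-d\gamma.
\]
Altogether,
$N_\nu\geq Q_\nu(d)-(n+(\nu-1)d)\gamma-(5n+3d+2)$, and $5n+3d+2\leq8n$.
\end{proof}

\section{Proof of Theorem \ref{thA}}\label{sec:A}

For $\nu=1$ we have
\[
Q_1(d)=\frac{n^2}{2}+3nd-\frac52d^2=\frac75n^2-\frac52\Big(d-\frac{3n}{5}\Big)^2.
\]
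Apply Corollary \ref{cor:asym} with $\lambda=3/5$. Since
$(d-3n/5)^2\leq1.21\,n$ and $n\leq n^{3/2}/10$, we get
\[
N_1\geq\frac75n^2-2.3\,n^{3/2}-(3.025+8)\,n\geq\frac75n^2-4n^{3/2}.
\]
Proposition \ref{prop:count} now gives the limit cycles, and hence the bound on
$M(n)$. This bound is larger than $n^2+3n+2$ precisely when
\[
\frac{4}{\sqrt n}+\frac3n+\frac2{n^2}<\frac25.
\]
The left-hand side decreases with $n$ and is smaller than $0.391$ for $n=120$.
Theorem \ref{thA} follows. \qed

\section{Proof of Theorem \ref{thB}}\label{sec:B}

For $\nu=2$ we have
\[
Q_2(d)=6nd-4d^2=\frac94n^2-4\Big(d-\frac{3n}{4}\Big)^2.
\]
Apply Corollary \ref{cor:asym} with $\lambda=3/4$. Since $n+d\leq1.86\,n$, we
get
\[
N_2\geq\frac94n^2-4.278\,n^{3/2}-(4.84+8)\,n\geq\frac94n^2-6n^{3/2}.
\]
Proposition \ref{prop:count} gives the limit cycles. They are crossing cycles
because $\dot\theta>0$ for both vector fields in \eqref{eq:family}. The bound
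is larger than $2(n+1)(n+2)$ precisely when
\[
\frac{6}{\sqrt n}+\frac6n+\frac4{n^2}<\frac14.
\]
The left-hand side decreases with $n$ and is smaller than $0.2497$ for $n=625$.
Theorem \ref{thB} follows. \qed

\section{An Example of Degree 54}\label{sec:ex}

For a given degree, Proposition \ref{prop:count} is more precise than Theorem
\ref{thA}. Take $\nu=1$, $n=54$, $p=5$ and $q=7$, so that $d=35$ and $b=9$. The
family \eqref{eq:family} becomes
\[
\dot\theta=1-\eta\,r^{35}\big(w+w^5\big)\prod_{i=1}^{9}(r_i^2-r^2)+\mu W,
\qquad
\dot r=\mu^2r\big(r^7w'+\mu U\big).
\]
Here $w$ is a translate of $\cos7\theta+\sigma\cos(\theta-\pi/28)$, and $U,W$
are the polynomials provided by the proof of Proposition \ref{prop:count}.
Formula \eqref{eq:e} reads
\[
e(l)=l+\min\{l+1,35\}-\frac{15}{2}-\frac{l+35}{14}.
\]
Thus $e(53)+e(52)=147.5$ and
\[
\sum_{l=19}^{53}e(l)=1260+1105-262.5-177.5=1925.
\]
We conclude that
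\[
M(54)\geq8\cdot146.5+1925-2=3095.
\]
A vector field of degree $54$ has $55\cdot56=3080$ coefficients, and the two
conjectured values of $M(54)$ are $3071$ and $3072$.

\section{Conclusion and Further Directions}\label{sec:end}

We have shown that the number of coefficients does not bound the cyclicity of
an elementary singular point, either for polynomial vector fields or for
piecewise polynomial Filippov systems. The excess is a positive fraction of
$n^2$, so no correction of lower order can repair the conjectured formula for
$M(n)$. It comes from the splitting \eqref{eq:split}, through which a single
coefficient of $\Psi$ creates a limit cycle at every zero of $S$.

Our results are lower bounds and do not determine $M(n)$. We have no reason to
believe that the constants $7/5$ and $9/4$ are optimal, since Lemma
\ref{lem:signs} uses only the $d$ highest homogeneous parts in
\eqref{eq:split}. We also do not know the least degree for which
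$M(n)>\dim\CP_n$; by Section \ref{sec:ex} it is at most $54$. The main question
left open is whether $M(n)=\CO(n^2)$. A positive answer would separate the
local problem sharply from the global one, where the growth is at least quartic
\cite{L}.

\end{document}
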